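# The Trapped Unitary Gas at Large Angular Momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an isotropic harmonic trap, the SO(2,1) symmetry of the unitary Fermi gas reduces the $N$-body spectrum to a set of hyperangular exponents $s$. Apart from those of non-interacting states, they are known analytically only for $N\le3$. We determine their behaviour at large angular momentum $l$ for all particle numbers. Every exponent in a cone $s\le(1+\varepsilon)l$ is given by a sum over fewer-body exponents, with an error exponentially small in $l$. The number of levels of bounded energy in the frame rotating at the trap frequency obeys an exact recursion once the angular momentum is large. For two atoms in each spin state and large even $l$, the lowest exponent is $s=l+\frac32-8\cdot2^{-l}l^{-2}[1+O(1/l)]$.

Section 1 introduces the twist, reviews earlier work and states the results. Section 2 defines the zero-range model and derives the localization identities that we need. Section 3 combines them with the separability in hyperspherical coordinates to treat the $N$-body problem. Section 4 is devoted to four atoms. Three appendices contain technical steps.

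## 1 Simple facts about the rotating unitary gas

### 1.1 What is the twist?

We consider $N=N_\uparrow+N_\downarrow$ fermions of equal mass, with zero-range interactions of infinite scattering length between opposite spins. We set $\hbar=m=\omega=1$ and remove the centre of mass. The configuration space is $X=\{\sum_i\mathbf r_i=0\}$, the hyperradius is $R=(\sum_i r_i^2)^{1/2}$, and $H$ is the internal Hamiltonian.

Castin and Werner [1,2] showed that the eigenstates separate:
$$\psi=R^{-(3N-5)/2}F_{s,q}(R)\,\phi(\Omega),\qquad E=s+1+2q,\quad q\in\mathbb N=\{0,1,\dots\},\tag{1}$$
$$-\tfrac12\Big(F''+\frac{F'}R\Big)+\Big(\frac{s^2}{2R^2}+\frac{R^2}2\Big)F=EF.\tag{2}$$
All the difficulty lies in the exponents $s$. We call $l$ the internal angular momentum and $M$ the eigenvalue of its component $L_z$.

The *twists* are the eigenvalues $\tau$ of the operator
$$T=H+\tfrac32-L_z,\qquad \tau=s+\tfrac52+2q-M.\tag{3}$$
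This is the energy in the frame rotating at the trap frequency, including the zero-point energy of the centre of mass. The name comes from conformal field theory, where $s+\frac52$ is a scaling dimension [3]. A single atom has twist $\frac32$, and we assign it $s=-1$. An $\uparrow\downarrow$ pair has twists $2,3,4,\dots$, and we call its ground state a dimer.

Let $\alpha$ be a partition of the atoms into clusters. We write $\alpha\le\sigma$ if $\alpha$ is finer than $\sigma$, $\alpha\wedge\sigma$ for the common refinement, and $\hat1$ for the partition with one cluster. Let $H_\alpha$ and $T_\alpha$ be obtained by keeping the interactions and the antisymmetry only inside each cluster. Then
$$T_\alpha=\sum_{A\in\alpha}T_A+\hat n,\tag{4}$$
where $\hat n$ describes the oscillation of the cluster centres and has its spectrum in $\mathbb N$. We call $\Sigma$ the set of all eigenvalues of the $T_\alpha$ with $\alpha\ne\hat1$. It is determined by systems of fewer than $N$ atoms.

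### 1.2 What is known about the exponents?

The stability of the model for all $N$, left open in [1], was proved by Goto [4], and we use it as an input. For $N=3$ the exponents solve an explicit transcendental equation [1,5]. For $N=4$ and $5$ the low-lying ones have been computed numerically [6,7], and Daily and Blume [6] interpreted the lowest $2+2$ levels of even $l$ with an effective dimer–dimer model. Large rotating clouds have been described by effective theories [8,9]. Lee [9] points out that the symmetry algebra does not force the twist to be non-negative, and argues that it should be bounded from below.

In relativistic conformal field theory, twists add at large spin up to power-law corrections. This was found in [10,11] and proved for double-twist families in [12,13]. Those arguments use crossing symmetry and do not apply here. Our approach is closer to the cluster analysis of charged particles in a magnetic field [14]. To our knowledge, the results below are new for $N\ge4$.

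### 1.3 Results

We fix $(N_\uparrow,N_\downarrow)$ with $N\ge3$. The letters $C,c$ denote positive constants that may change from line to line. They depend on the particle numbers and, in (B) and (C), on the chosen twists.

**(A) Additivity.** *The twist is bounded from below. There is $\varepsilon>0$ such that, for large $M$, each twist $\tau\le\varepsilon M$ in the sector $L_z=M$ lies within $Ce^{-cM}$ of an eigenvalue of some $T_\alpha$, $\alpha\neq\hat1$, in the same sector.*

In particular, for large $l$, every exponent $s\le(1+\varepsilon/2)l$ obeys
$$s+\tfrac52=\sum_{j=1}^k\big(s_j+\tfrac52\big)+n+O(e^{-cl}),\tag{5}$$
where $k\ge2$, $n\in\mathbb N$, and the $s_j$ are exponents of clusters that partition the atoms. Only polynomially many such sums lie in the relevant range, so Eq. (5) is a strong constraint.

**(B) Converse.** *Split the atoms into two clusters with twists $\tau_1,\tau_2$, and let $n\in\mathbb N$. For all large $M$, there is a twist within $Ce^{-cM}$ of $\tau_1+\tau_2+n$. If the clusters have the same composition, this holds for at least one parity of $M$. The set $\Sigma$ is closed and countable, and it is exactly the set of limits of twists with $M\to+\infty$.*

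To describe the multiplicities, let $G=S_{N_\uparrow}\times S_{N_\downarrow}$ act on the chains of partitions $\gamma=(\alpha_0<\dots<\alpha_r=\hat1)$. Let $\mathcal N_\gamma(\tau,M)$ count the eigenvalues of $T_{\alpha_0}$ below $\tau$, among functions with $L_z=M$ that are antisymmetric under the stabilizer of $\gamma$. The chain with $r=0$ gives the true number of levels $\mathcal N(\tau,M)$. All the other chains involve only fewer-body spectra.

**(C) Exact counting.** *If $\tau\notin\Sigma$, then for all large $M$,*
$$\mathcal N(\tau,M)=\sum_{\gamma \bmod G,\ r\ge1}(-1)^{r-1}\,\mathcal N_\gamma(\tau,M).\tag{6}$$

For $2+1$ atoms, for example, the right-hand side is the count for ideal fermions, plus the count for an interacting pair and a spectator, minus the count for three ideal distinguishable atoms.

**(D) Four atoms.** *For $N_\uparrow=N_\downarrow=2$ and large even $l$, the lowest exponent is non-degenerate apart from rotations, and*
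$$s=l+\frac32-\frac{8}{2^{\,l}\,l^2}\Big[1+O\Big(\frac1l\Big)\Big].\tag{7}$$

## 2 The zero-range model and general relations

### 2.1 The Hamiltonian and its domain

A *collision plane* of $\alpha$ is a set $\mathbf r_i=\mathbf r_j$, with $i,j$ of opposite spins in the same cluster. Let $\mathcal D_\alpha$ consist of the compactly supported functions on $X$ that are:

- antisymmetric inside each cluster and smooth away from the planes;
- zero near any point where two planes with a common atom meet;
- such that, where disjoint pairs collide, $\psi\prod r_{ij}$ is smooth in the polar coordinates of these pairs and equals, for each pair, a function independent of $\mathbf r_{ij}$ plus $O(r_{ij}^2)$.

The last requirement is the Wigner-Bethe-Peierls condition at unitarity. We define $H_\alpha$ as the Friedrichs extension of $-\frac12\Delta+\frac12R^2$ on $\mathcal D_\alpha$, so that $H=H_{\hat1}$. We write $H_\alpha(\varphi,\psi)$ for its form and $H_\alpha[\psi]=H_\alpha(\psi,\psi)$.

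Appendix 1 deduces from [4] that $H_\alpha\ge0$, that it has at most $C(1+E)^C$ eigenvalues below $E$, and that Eqs. (1) and (4) hold for it.

A real, smooth, bounded function $\chi$ with bounded gradient is *admissible* if it is invariant under rotations about $z$ and its normal derivative vanishes on the collision planes. If it is also symmetric inside the clusters, it preserves $\mathcal D_\alpha$. The relation $[[H_\alpha,\chi],\chi]=-|\nabla\chi|^2$ then gives the usual localization formula [15],
$$H_\alpha[\chi\psi]=\operatorname{Re}H_\alpha(\chi^2\psi,\psi)+\tfrac12\big\||\nabla\chi|\psi\big\|^2.\tag{8}$$
Adding Eq. (8) for the cosine and the sine of an admissible angle shows that multiplication by $\chi$ is bounded on the form domain. Eq. (8) therefore extends to that domain.

### 2.2 Regions where the clusters are far apart

Let $\lambda$ be a large length. For a partition $\sigma$ into $k$ clusters, put $b_\sigma=\frac\lambda8(100\sqrt N)^{1-k}$. With $R_A$ the hyperradius and $\mathbf C_A$ the centre of cluster $A$, define for $1\le\nu\le4$
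$$U_\sigma^\nu=\big\{R_A<\nu b_\sigma,\ \ |\mathbf C_A-\mathbf C_B|>100\,b_\sigma/\nu\ \text{ for all clusters } A\ne B\big\}.\tag{9}$$
For $\sigma=\hat 1$ this means $U_{\hat1}^\nu=\{R<\nu\lambda/8\}$.

The sets $U^1_\sigma$ cover $X$. Indeed, start from isolated atoms, and merge two clusters whenever their centres are within $100b_\sigma$. The merged cluster has squared hyperradius below $(2+10^4N/4)b_\sigma^2$, so the condition on the hyperradii holds for the new partition. The process stops, at the latest at $\hat1$.

In $U^4_\sigma$, atoms of one cluster are less than $8b_\sigma$ apart, and atoms of different clusters are more than $17b_\sigma$ apart. This has two consequences, which we refer to as *locality*.

1. Inside $U^4_\sigma$, the operator $H_\alpha$ coincides with $H_{\alpha\wedge\sigma}$.
2. The distinct images of $U^4_\sigma$ under $G$ are disjoint. An antisymmetric function supported in their union is therefore equivalent to a function supported in $U^4_\sigma$ and antisymmetric under the stabilizer $G_\sigma$. On it, $H$ acts as $H_\sigma$.

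For $\nu<\nu'$, a product of smooth functions of the $R_A^2/\lambda^2$ and $|\mathbf C_A-\mathbf C_B|^2/\lambda^2$ gives a cutoff $j_\sigma^{\nu,\nu'}$. It equals $1$ on $U^\nu_\sigma$, is supported in $U^{\nu'}_\sigma$, and has gradient $O(1/\lambda)$. It is admissible because it is even under the exchange of two atoms of a cluster and vanishes near the other planes. We use the partition of unity
$$\chi_\sigma=j_\sigma^{1,2}\Big/\sum_{\sigma'}j_{\sigma'}^{1,2}.$$

### 2.3 Comparing the gas with decoupled clusters

First let $\psi$ be a normalized eigenstate of $H$ with twist $\tau$. Eq. (8) and locality give
$$T_\sigma[\chi_\sigma\psi]=\tau\|\chi_\sigma\psi\|^2+O(\lambda^{-2}).\tag{10}$$

Next let $H_\sigma\varphi=E'\varphi$, and let $\|\varphi\|_{\rm out}$ be the norm of $\varphi$ outside $U_\sigma^3$. Put $\theta=j_\sigma^{3,7/2}$ and $\theta'=j_\sigma^{7/2,4}$, and let $\mathcal A$ be the projector on $G$-antisymmetric functions. For $\psi$ in the form domain of $H$, locality and the eigenvalue equation give
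$$(H-E')(\mathcal A\theta\varphi,\psi)=(H_\sigma-E')(\theta\varphi,\theta'\psi)=-(H_\sigma-E')\big((1-\theta)\varphi,\theta'\psi\big).$$
By Eq. (8), $H_\sigma[(1-\theta)\varphi]\le C(1+E')\|\varphi\|^2_{\rm out}$. The Cauchy–Schwarz inequality then yields
$$\big|(H-E')(\mathcal A\theta\varphi,\psi)\big|\le C(1+E')\,\|\varphi\|_{\rm out}\,\big\|(H+1)^{1/2}\psi\big\|.\tag{11}$$

## 3 Consequences of the separability at large angular momentum

### 3.1 Gaussian tails

Three kinds of variable $\rho$ separate in $H_\alpha$ and obey Eq. (2): the total hyperradius, the hyperradius of a cluster, and the mass-weighted distance between two centres. Each has its own quantum numbers $s$ and $q$, which commute with $H_\alpha$ and $L_z$. One has $s\ge0$, except for $s=-\frac12$ in the resonant two-body channel.

Put $d=\rho-\sqrt{\max(s,0)}$. The normalized radial functions obey
$$\int_{|d|>D}F_{s,q}^2\,\rho\,d\rho\le3\,e^{4(q+1)-D^2/2}.\tag{12}$$
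We use Agmon's argument [16]. For $s\ge0$, subtracting $s$ from the potential in Eq. (2) leaves $\frac12(\rho-s/\rho)^2\ge\frac12d^2$, with eigenvalue $2q+1$. Multiplying the equation by $e^{d^2/2}F$ and integrating by parts gives
$$\int\big(\tfrac38d^2-2q-1\big)e^{d^2/2}F^2\rho\,d\rho\le0.$$
The bracket is at least $q+2$ where $d^2\ge8(q+1)$, and at least $-2q-1$ elsewhere. Hence $\int e^{d^2/2}F^2\rho\,d\rho\le3e^{4(q+1)}$, which implies Eq. (12). For $s=-\frac12$, the same computation applies to the even Hermite function $\sqrt\rho\,F$.

### 3.2 The twist is bounded from below

We argue by induction on $N$, the cases $N\le2$ being explicit. By Eq. (4) we may assume $T_\sigma\ge-C$ for $\sigma\ne\hat1$.

Only finitely many exponents lie below a given value. It therefore suffices to consider a normalized eigenstate $\psi$ with $q=0$ and large $s$. Take $\lambda=\sqrt s$. By Eq. (12), $\|\chi_{\hat1}\psi\|$ is small, so $\|\chi_\sigma\psi\|\ge c$ for some $\sigma\ne\hat1$. Eq. (10) then gives $\tau\ge-C$.

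### 3.3 Spectral projectors do not move the clusters

Let $\Pi$ be any spectral projector of $T_\alpha$ in the sector $L_z=M$, supported in $T_\alpha\le t$ with $t\ge0$. Lowering any of the numbers $q$ by one lowers $T_\alpha$ by two. Since $T_\alpha\ge-C$, we have $q\le(t+C)/2$ on the range of $\Pi$. Summing Eq. (12) over these $q$ gives
$$\|\mathbf 1_{|d|>D}\,\Pi\|\le Ce^{Ct-D^2/4}.\tag{13}$$

Let $I$ and $J$ be two sets of values of $\rho$. For each $s$, the point $\sqrt{\max(s,0)}$ is at distance at least $\frac12\operatorname{dist}(I,J)$ from one of them. As $s$ commutes with both $\rho$ and $\Pi$,
$$\|\mathbf 1_{\rho\in I}\,\Pi\,\mathbf 1_{\rho\in J}\|\le Ce^{Ct-\operatorname{dist}(I,J)^2/16}.$$

From now on $\lambda=\sqrt M$. For $\alpha=\sigma$, we apply this bound to each of the variables in Eq. (9) and obtain
$$\|\Pi\chi_\sigma\psi\|_{\rm out}\le Ce^{Ct-cM}\|\psi\|.\tag{14}$$
For any $\alpha$, the lower bound on the twist also forces the total exponent to satisfy $s\ge M-C$. Eq. (13) for the total hyperradius then gives
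$$\|\chi_{\hat1}\Pi\|\le Ce^{Ct-cM}.\tag{15}$$

### 3.4 Additivity

Let $\psi$ be a normalized eigenstate with $L_z=M$ and $\tau\le\varepsilon M$. We start from
$$1=\sum_\sigma\langle\chi_\sigma\psi,\psi\rangle.$$
For small $\varepsilon$, the term $\sigma=\hat1$ tends to zero by Eq. (15).

Put $t=K(|\tau|+1)$. By Eq. (10) and $T_\sigma\ge-C$, the component of $\chi_\sigma\psi$ with $T_\sigma>t$ has squared norm at most $C/K$. We fix $K$ so large that these components contribute less than $\frac14$ in total. For some $\sigma\ne\hat1$, we then have
$$|\langle\mathbf 1_{T_\sigma\le t}\,\chi_\sigma\psi,\psi\rangle|\ge c.$$

In this sector $T_\sigma$ has at most $M^C$ eigenvalues below $t$. For one of them, $\tau'$, the corresponding spectral component $\varphi$ of $\chi_\sigma\psi$ satisfies
$$|\langle\varphi,\psi\rangle|\ge M^{-C}.$$
We now choose $\varepsilon$ so small that Eq. (14) gives $\|\varphi\|_{\rm out}\le Ce^{-cM}$. Since $\psi$ is an eigenstate, Eq. (11) becomes
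$$|\tau-\tau'|\,|\langle\theta\varphi,\psi\rangle|\le M^Ce^{-cM}.$$
The overlap is at least $M^{-C}-\|\varphi\|_{\rm out}$, and (A) follows.

### 3.5 The converse

Let $\varphi_1,\varphi_2$ be eigenstates of the two clusters, with angular momenta $M_1,M_2$ along $z$. Let $\mathbf y$ be their mass-weighted separation. We take the normalized eigenstate of $H_\sigma$
$$\varphi\propto\varphi_1\varphi_2\,(y_x+iy_y)^{M-M_1-M_2}\,h_n(y_z)\,e^{-y^2/2},$$
with $h_n$ a Hermite polynomial. It has twist $\tau_1+\tau_2+n$. The clusters have bounded size while $y\simeq\sqrt M$, so Eq. (12) gives $\|\varphi\|_{\rm out}\le Ce^{-cM}$.

If the clusters have different compositions, the distinct permuted copies of $\theta\varphi$ have disjoint supports, and $\|\mathcal A\theta\varphi\|\ge c$. Otherwise, exchanging the clusters produces a copy whose overlap with $\varphi$ is $\pm(-1)^M|\langle\varphi_1,\varphi_2\rangle|^2$. The same lower bound then holds for at least one parity of $M$. By Eq. (11) and the spectral theorem, $H$ has an eigenvalue in this sector within $Ce^{-cM}$ of the energy of $\varphi$.

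The statements on $\Sigma$ follow by induction. Let $\mathcal T_A$ be the set of twists of a cluster $A$, and $\Sigma_A$ its own set of sums. A bounded sequence of distinct twists has $M\to+\infty$. By (A) and the induction hypothesis, $\mathcal T_A\cup\Sigma_A$ is therefore closed.

Now $\Sigma$ is the finite union, over splittings into two clusters, of the sets
$$(\mathcal T_A\cup\Sigma_A)+(\mathcal T_B\cup\Sigma_B)+\mathbb N.$$
These sets are closed and countable, because each summand is closed, countable and bounded from below. By (A), $\Sigma$ thus contains all limits of twists with $M\to+\infty$. Conversely, each point of $\Sigma$ is a limit of two-cluster sums by induction, and we have just shown that these are such limits. This proves (B).

### 3.6 Counting the levels

Let $\mathcal K^\pm$ be the space of families $(\Psi_\gamma)$, indexed by the chains with $(-1)^r=\pm1$, such that
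$$L_z\Psi_\gamma=M\Psi_\gamma,\qquad \Psi_{g\gamma}(gx)=\operatorname{sgn}(g)\Psi_\gamma(x)\quad(g\in G).$$
Let $T^\pm$ act on $\Psi_\gamma$ as $T_{\alpha_0}$. Eq. (6) states that $T^+$ and $T^-$ have equally many eigenvalues below $\tau$.

By (A) and the closedness of $\Sigma$, neither operator has an eigenvalue in a fixed neighbourhood of $\tau$ when $M$ is large. The two numbers are therefore $\operatorname{Tr}f(T^\pm)$, for a smooth compactly supported $f$ independent of $M$. Both $f(T^\pm)$ have rank at most $M^C$.

We insert the partition of unity in the traces. The term with $\chi_{\hat1}$ tends to zero by Eq. (15). For $\sigma\ne\hat1$, let $\hat\chi$ be the sum of the $\chi_{\sigma'}$ over the $G$-orbit of $\sigma$. It remains to show that
$$\operatorname{Tr}f(T^+)\hat\chi-\operatorname{Tr}f(T^-)\hat\chi\to0.\tag{16}$$

We pair the chains, by a device familiar from Möbius inversion [17]. In a given chain, let $\alpha_j$ be the first partition that is not $\le\sigma$. It exists because $\sigma\neq\hat1$. If $\alpha_j\wedge\sigma$ belongs to the chain, it equals $\alpha_{j-1}$, and we delete it. Otherwise we insert it just before $\alpha_j$.

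This operation is an involution. It changes the parity of $r$, commutes with $G_\sigma$, and leaves $\alpha_0\wedge\sigma$ unchanged. By locality, paired chains have the same Hamiltonian inside $U^4_\sigma$.

Exchanging the paired components on $U_\sigma^4$, and extending by $G$-covariance, thus defines a unitary map $V$ between the elements of $\mathcal K^+$ and of $\mathcal K^-$ supported in the images of $U^4_\sigma$. It commutes with invariant cutoffs and carries $T^+$ to $T^-$ there. Appendix 2 deduces that, for every $p$, there is an invariant cutoff $\hat\theta$, equal to $1$ on the support of $\hat\chi$, with
$$\big\|V\hat\theta f(T^+)\hat\chi-f(T^-)\hat\chi V\big\|=O(M^{-p/2}).\tag{17}$$
We multiply by $V^{-1}\hat\theta$ and take the trace. The ranks are at most $M^C$, so a large $p$ gives Eq. (16).

The two numbers of eigenvalues are integers whose difference tends to zero. They are thus equal for large $M$, which proves (C).

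## 4 Application: two atoms in each spin state

### 4.1 An isolated level

Let atoms $1,3$ have spin $\uparrow$ and atoms $2,4$ spin $\downarrow$. Appendix 3 shows that all $2+1$ twists exceed $3$. The only point of $\Sigma$ below $\frac92$ is therefore $4$, which corresponds to two dimers.

In Eq. (6) with $\tau=\frac{17}4$, only the class of the chain $(12|34<\hat1)$ contributes. Its stabilizer exchanges the dimers and so allows only even $M$. For large even $M$, there is thus exactly one level with twist below $\frac{17}4$, and its twist tends to $4$ by (A).

This level has $q=0$ and $l=M$. Otherwise there would be a level with $L_z\ge M$ and a twist smaller by at least one, contradicting (A). We now compute its energy.

### 4.2 A trial wavefunction

We use the orthonormal coordinates
$$\mathbf a=\frac{\mathbf r_1+\mathbf r_2-\mathbf r_3-\mathbf r_4}2,\quad \mathbf b=\frac{\mathbf r_1-\mathbf r_2-\mathbf r_3+\mathbf r_4}2,\quad \mathbf c=\frac{\mathbf r_1-\mathbf r_2+\mathbf r_3-\mathbf r_4}2.$$
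The normalized state of two decoupled dimers is
$$P=Z\,\frac{(a_x+ia_y)^l\,e^{-R^2/2}}{|\mathbf c+\mathbf b|\,|\mathbf c-\mathbf b|},\qquad Z^{-2}=\pi^{9/2}\,l!,$$
with energy $E_0=l+\frac52$. It obeys the contact conditions for the pairs $12$ and $34$, but not for $14$ and $32$.

Write $|P|=u^{l/2}W$ with $u=(a_x^2+a_y^2)/R^2$, so that $\|W\|\le l^C$. Fix a small $\delta$ and a large $K$. Let $\chi$ be a product of smooth functions of $u$ and of $R^2/l$ such that:

- $\chi=1$ where $u\ge\frac12-\delta$ and $2/K\le R^2/l\le K/2$;
- $\chi=0$ where $u\le\frac12-2\delta$ or $R^2/l\notin[1/K,K]$.

We take $K$ so large that $W$ has norm at most $4^{-l}$ outside the first range of $R$. Since $\chi$ is even in $\mathbf r_{12}$ and in $\mathbf r_{34}$, we have, away from the planes,
$$|(H-E_0)\chi P|\le l^Cu^{l/2}W\,\mathbf 1_{\operatorname{supp}\nabla\chi}.\tag{18}$$

Near the plane $14$, put $\mathbf r=\mathbf a+\mathbf c$ and $\mathbf v=(\mathbf a-\mathbf c)/\sqrt2$. The volume element is $2^{-3/2}d^3r\,d^3v\,d^3b$, and
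$$H=-\Delta_{\mathbf r}+\tfrac14r^2+h,$$
where $h$ is the oscillator in $(\mathbf v,\mathbf b)$.

On the plane, $u=(v_x^2+v_y^2)/[2(v^2+b^2)]$. The support of $\chi$ thus meets it only where $b\le2\sqrt\delta\,R$, at a distance of order $\sqrt l$ from the other planes. Physically, each dimer has sent one atom to the midpoint. There
$$\chi P\big|_{r=0}=Z\,2^{-l/2}S\,\eta_0,$$
$$\eta_0=(v_x+iv_y)^le^{-(v^2+b^2)/2},\qquad S=\frac{\chi|_{r=0}}{|\mathbf b-\mathbf v/\sqrt2|\,|\mathbf b+\mathbf v/\sqrt2|}.$$

Under the weight $|\eta_0|^2$, whose integral is $\pi^3l!$, the variable $v_x^2+v_y^2$ has a Gamma distribution of mean $l+1$, while $v_z$ and $\mathbf b$ are of order one. The mean of $S^2$ is therefore $4l^{-2}[1+O(1/l)]$, and
$$J\equiv2^{-3/2}\int\big|\chi P|_{r=0}\big|^2\,d^3v\,d^3b=\frac{4\cdot2^{-l}}{(2\pi)^{3/2}\,l^2}\,[1+O(1/l)].\tag{19}$$

Since $h\eta_0=(l+3)\eta_0$, the colliding pair is left with the energy $-\frac12$. Its decaying $s$-wave solution at that energy is $w(r)/r$, with
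$$w(r)=e^{r^2/4}\operatorname{erfc}(r/\sqrt2)=1-\sqrt{2/\pi}\;r+O(r^2).$$
We define
$$\varphi_{14}=\vartheta(r/\sqrt l)\,\frac{w(r)}r\,\eta,\qquad \eta=\sqrt{\pi/2}\;\chi P\big|_{r=0},$$
where the cutoff $\vartheta$ equals $1$ near zero and has a sufficiently small fixed support. The constant term of $\varphi_{14}$ at $r=0$ cancels that of $\chi P$, which restores the contact condition.

With $\varphi_{32}$ defined in the same way, $\Psi_1=\chi P+\varphi_{14}+\varphi_{32}$ obeys all four contact conditions. For even $l$ it is invariant under the simultaneous exchange $1\leftrightarrow3$, $2\leftrightarrow4$. A prime will denote the exchange $2\leftrightarrow4$, that is $\mathbf a\leftrightarrow\mathbf b$. Our trial function is
$$\Psi=\Psi_1-\Psi_1'\in\mathcal D_{\hat1}.$$

### 4.3 The energy shift

In this subsection $H$ acts pointwise, away from the planes.

*The cutoff.* By Eq. (18), $\|(H-E_0)\chi P\|=O(2^{-l/2}e^{-cl})$. The scalar products of this function with $\chi P$, $\varphi_{14}$ and $\varphi_{32}$ are $O(2^{-l}e^{-cl})$.

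The same holds for its scalar product with $\chi'P'$. Indeed $u+u'\le1$, so that $uu'\le\frac14-\delta^2$ where $u\le\frac12-\delta$, and the radial part of the cutoff is handled by the choice of $K$.

Finally, $u'$ is small on the supports of $\varphi_{14}$ and $\varphi_{32}$, while $u'\ge\frac14$ on the support of $\Psi_1'$. The corrections therefore give no cross terms between $\Psi_1$ and $\Psi_1'$. We also obtain $\|\Psi\|^2=2+O(e^{-cl})$.

*The correction.* Up to a term of norm $O(e^{-cl}\sqrt J)$ coming from $\vartheta$,
$$(H-E_0)\varphi_{14}=\vartheta\,\frac wr\,(h-l-3)\eta.$$
The function $S$ is real and invariant under rotations about $z$, and its derivatives of order $j$ are $O(l^{-1-j/2})$. With $\mathbf A=(\mathbf e_z\times\mathbf v,\mathbf e_z\times\mathbf b)$ we have $\mathbf A\cdot\nabla S=0$, so
$$(h-l-3)S\eta_0=-\nabla S\cdot(\nabla-i\mathbf A)\eta_0-\tfrac12(\Delta S)\eta_0.$$
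Moreover,
$$\|(\nabla-i\mathbf A)\eta_0\|^2\le2\langle\eta_0,(h-L_z)\eta_0\rangle=6\|\eta_0\|^2,$$
$$\langle S\eta_0,(h-l-3)S\eta_0\rangle=\tfrac12\||\nabla S|\eta_0\|^2.$$
It follows that
$$\|(H-E_0)\varphi_{14}\|^2=O(J/l),\qquad\langle\varphi_{14},(H-E_0)\varphi_{14}\rangle=O(J/l).$$

*The leading term.* The function $\chi P$ is smooth on the support of $\varphi_{14}$. Green's formula and $-\Delta(1/r)=4\pi\delta(\mathbf r)$ give
$$\langle\chi P,(H-E_0)\varphi_{14}\rangle=\langle(H-E_0)\chi P,\varphi_{14}\rangle-4\pi\sqrt{\pi/2}\;J=-4\cdot2^{-l}l^{-2}\,[1+O(1/l)].$$

The plane $32$ contributes equally. Collecting the terms,
$$\frac{\langle\Psi,(H-E_0)\Psi\rangle}{\|\Psi\|^2}=-\frac{8}{2^ll^2}[1+O(1/l)],\qquad\frac{\|(H-E_0)\Psi\|^2}{\|\Psi\|^2}=O(2^{-l}l^{-3}).$$
By Section 4.1, the next level in this sector lies at least $\frac14$ above $E_0$. Temple's inequality [18] then shows that the lowest level differs from the mean energy of $\Psi$ by $O(2^{-l}l^{-3})$. Since $E=s+1$, this proves (D).

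### 4.4 Physical consequences

The shift in Eq. (7) is negative. In the frame rotating at the trap frequency, two dimers therefore form infinitely many bound states below their threshold $\tau=4$, although the unitary gas has no bound state in free space.

Fix one of these states, of twist $\tau_4<4$. By (B), a balanced gas of $N=4k$ atoms has levels with twist arbitrarily close to $k\tau_4$. This lies below the value $N$ for widely separated dimers, by an amount proportional to $N$.

Our results are asymptotic, and their constants are not uniform in $N$. The exponents outside the cone $s\le(1+\varepsilon/2)l$ remain to be understood.

## Appendix 1: Properties of the Hamiltonian

On $\mathbb R^{3N}$, consider antisymmetric functions $\psi=\varphi+G_\mu\xi$ with $\mu>0$. Here $\varphi\in H^1$, the charges $\xi_{ij}$ are in $H^{1/2}$, and $(-\Delta+\mu)G_\mu\xi=\sum\xi_{ij}\delta(\mathbf r_i-\mathbf r_j)$. The Skornyakov–Ter-Martirosyan form is
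$$\mathcal F_\kappa[\psi]=\|\nabla\varphi\|^2+\mu\|\varphi\|^2-\mu\|\psi\|^2+Q_\mu[\xi]-\frac\kappa{8\pi}\|\xi\|^2,$$
where $Q_\mu$ is an explicit form independent of $\kappa$. Theorem 1.1 of [4] states that
$$\mathcal F_0\ge0,\qquad \mathcal F_\kappa[\psi]\ge-4\kappa^2\frac{N_\uparrow N_\downarrow}N\|\psi\|^2\quad(\kappa>0).$$
For functions that obey the unitary contact conditions and vanish near all intersections of planes, $\mathcal F_0[\psi]=\langle\psi,-\Delta\psi\rangle$.

*Discrete spectrum.* Taking $\kappa=1$, $\varphi=0$ and $\mu$ large gives $Q_\mu[\xi]\ge\|\xi\|^2/8\pi$. The map $G_\mu$ is bounded from $L^2$ to $H^{1/4}$, because $\int d^3p\,(p^2+\mu)^{-7/4}<\infty$. Hence
$$\mathcal F_0[\psi]+\mu\|\psi\|^2\ge c\|\psi\|_{H^{1/4}}^2.$$

These bounds extend to functions in which disjoint pairs collide simultaneously. Indeed, for a cutoff $\chi$ depending on $r_{ij}^2+r_{kl}^2$, the error in Eq. (8) is at most $C\int|\nabla\chi|^2dr_{ij}\,dr_{kl}$. A logarithmic cutoff makes this two-dimensional integral arbitrarily small.

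After removing the centre of mass, we get $H\ge0$ and $H+C\ge c[(-\Delta)^{1/4}+R^2]$. This gives a discrete spectrum with polynomial counting.

*Decoupled clusters.* The space $\mathcal D_\alpha$ lies in the domain of the sum of the cluster Hamiltonians and the oscillator for the centres. It also contains the products of their cores. This sum is therefore $H_\alpha$, which gives Eq. (4).

*Separability.* For $N\ge3$, the point $R=0$ can be removed from the support by a cutoff at $R=\epsilon$, at a cost $O(\epsilon^{2N-5})$. The form then separates in $R$ and $\Omega$ as in [1, Sect. 3.3], with the regular radial boundary condition. Non-negativity in free space, tested on radial functions varying slowly in $\ln R$, gives $s^2\ge0$.

## Appendix 2: Locality of a smooth function of the twist

Let $T$ denote $T^+$ or $T^-$, and let $\theta$ be a $G$-invariant admissible cutoff. For real $y$,
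$$e^{-iy\theta}Te^{iy\theta}=T+iy[T,\theta]+\tfrac12y^2|\nabla\theta|^2\ge-C.$$
The discriminant in $y$ gives
$$|\langle\Psi,[T,\theta]\Psi\rangle|^2\le2\|\nabla\theta\|_\infty^2\,\|\Psi\|^2\,(T+C)[\Psi].$$
For our cutoffs, $[T,\theta]$ therefore has norm $O(M^{-1/2})$ from the form domain to its dual.

Choose invariant cutoffs $\theta_1,\dots,\theta_{p+2}$, supported in the images of $U^4_\sigma$. Take $\theta_1=1$ near the support of $\hat\chi$, and each later cutoff equal to $1$ near the support of the previous one. Put $\mathcal R^\pm=(T^\pm-z)^{-1}$, with $z$ in a bounded set. Then
$$(1-\theta_{p+1})\mathcal R^+\hat\chi=(1-\theta_{p+1})\,[\dots[\mathcal R^+,\theta_1],\dots,\theta_p]\,\hat\chi.$$
We have $[\mathcal R^+,\theta]=-\mathcal R^+[T^+,\theta]\mathcal R^+$. The double commutators $[[T^+,\theta_i],\theta_j]=-\nabla\theta_i\cdot\nabla\theta_j$ vanish for $i\ne j$. The operator above is thus $O(M^{-p/2}|\operatorname{Im}z|^{-p-1})$ from $L^2$ to the form domain.

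With $\hat\theta=\theta_{p+2}$, locality gives
$$V\hat\theta\,\mathcal R^+\hat\chi-\mathcal R^-\hat\chi V=\mathcal R^-V[T^+,\hat\theta]\,(1-\theta_{p+1})\mathcal R^+\hat\chi,$$
which is $O(M^{-p/2}|\operatorname{Im}z|^{-p-2})$. The Helffer–Sjöstrand formula [19] converts this into Eq. (17).

## Appendix 3: A lower bound on the three-body twists

The non-interacting $2+1$ states have twist at least $\frac92$. The exponents of the other states solve [1, Sect. 3.3]
$$\frac{\Gamma(l+\frac32)}{\Gamma(x_+)\Gamma(x_-)}=\frac{(-1)^{l+1}}{2^l\sqrt{3\pi}}\;{}_2F_1\big(x_+,x_-;l+\tfrac32;\tfrac14\big),\qquad x_\pm=\frac{l+1\pm s}2.$$
Suppose that $0\le s\le l+\frac12$. Then $x_\pm>0$, and for even $l$ the two sides have opposite signs.

For odd $l$, the product $\Gamma(x_+)\Gamma(x_-)$ increases with $s$. The left-hand side is therefore at least
$$\frac{\Gamma(l+\frac32)}{\Gamma(l+\frac34)\,\Gamma(\frac14)}>\frac14.$$
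Since $x_+<l+\frac32$, the hypergeometric series is at most $(4/3)^{x_-}$. The right-hand side is therefore at most
$$\frac{2^{-l}(4/3)^{(l+1)/2}}{\sqrt{3\pi}}<\frac29.$$
There is thus no solution in this range. Hence $s>l+\frac12$, and $\tau>3$ by Eq. (3).
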